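\documentclass{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Inner scaling automorphisms and orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Krajczok's theorem that a second countable compact quantum group is of Kac type if all of its scaling automorphisms are inner. The proof shows that uncountably many inner scaling times already suffice.
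\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $\LL^\infty(\GG)$ of a compact quantum group $\GG$ carries a distinguished one-parameter group of automorphisms, the scaling group $(\tau_t)_{t\in\RR}$. It is trivial exactly when $\GG$ is of Kac type, that is, when the Haar integral $h$ is a trace \cite[Section 1.7]{NeshveyevTuset}. It is natural to ask whether the scaling group can be non-trivial and still consist of inner automorphisms.

By analogy with Connes' invariant $T$, J.~Krajczok and P.~M.~So{\l}tan introduced in \cite{KSExamples} the group
\[
T^{\tau}_{\Inn}(\GG)=\{t\in\RR\mid \tau_t=\Ad(u)\textnormal{ for some unitary }u\in\LL^\infty(\GG)\}
\]
and used it to distinguish quantum groups which share a von Neumann algebra. In \cite[Conjecture 1]{KSInvariants} they conjectured that $T^{\tau}_{\Inn}(\GG)=\RR$ forces $\GG$ to be of Kac type, provided that $\GG$ is second countable\footnote{This means that $\mathrm{C}(\GG)$ is separable. The GNS space $\LL^2(\GG)$ of $h$ is then separable as well, which is all we use.}. They confirmed this in several cases, among them the duals of type I discrete quantum groups.

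The conjecture was recently proved by Krajczok \cite[Theorem A]{Krajczok}. His proof starts from a theorem of Kallman \cite{Kallman}, by which the implementing unitaries can be chosen to form a strongly continuous group. Stone's theorem writes this group as $(A^{it})_{t\in\RR}$, and $A$ is affiliated with the centralizer of $h$ by \cite[Lemma 3.2]{KSInvariants}. An identity for bounded Borel functions of $A$ is then applied to truncations of the logarithm, and the result is obtained in the limit. The purpose of this note is to give a proof which needs none of these steps. It also works under a weaker hypothesis.

\medskip

\textbf{Theorem A}. Suppose that $\GG$ is a second countable compact quantum group. If $T^{\tau}_{\Inn}(\GG)=\RR$, or more generally if $T^{\tau}_{\Inn}(\GG)$ is uncountable, then $\GG$ is of Kac type.

\medskip

The reason is that outside the Kac case, any two unitaries which implement the scaling group at distinct nearby times are orthogonal in $\LL^2(\GG)$, and a separable Hilbert space has no room for uncountably many of them.

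Two ingredients come from \cite[proof of Proposition 2.1]{Krajczok}: the idea of comparing, through the KMS condition, sums over rows and over columns of a unitary representation, and the use of the fact that $r-r^{-1}$ and $\log r$ have the same sign. The new point is to give these sums complex weights depending on $t$. For a single unitary $u$ implementing $\tau_t$, both sums then collapse to explicit multiples of $h(u)$. This yields the orthogonality, and the unitaries for different times never have to be chosen coherently.

The word ``uncountable'' in Theorem A is the best possible, as the bicrossed products of \cite{KSExamples} show (see also \cite[Remark 3.1]{KSInvariants}). Let $0<q<1$ and let a subgroup $\Gamma\subseteq\RR$, with the discrete topology, act on $\SU_q(2)$ by scaling automorphisms. Then $\Gamma\bowtie\SU_q(2)$ is not of Kac type, its invariant $T^\tau_{\Inn}$ contains $\Gamma$, and it is second countable whenever $\Gamma$ is countable.

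\section{Proof of Theorem A}

We need only the following basic facts from \cite[Sections 1.4 and 1.7]{NeshveyevTuset}. To each $\alpha\in\Irr(\GG)$ there is associated a positive invertible matrix $\rho_\alpha$, and $\GG$ is of Kac type if and only if $\rho_\alpha=\I$ for all $\alpha$. Choose unitary representatives $U^\alpha$, written in orthonormal bases in which $\rho_\alpha$ is diagonal with entries $\rho_{\alpha,k}$. Then
\begin{align}
\tau_t(U^\alpha_{k,l})&=\rho_{\alpha,k}^{it}\,\rho_{\alpha,l}^{-it}\,U^\alpha_{k,l}&&(t\in\RR),\label{eq:tau}\\
h(U^\alpha_{k,l}\,x)&=\rho_{\alpha,k}\,\rho_{\alpha,l}\,h(x\,U^\alpha_{k,l})&&(x\in\LL^\infty(\GG)).\label{eq:kms}
\end{align}
The second formula is the KMS condition for $h$.\footnote{It can also be read off from the orthogonality relations \cite[Theorem 1.4.3]{NeshveyevTuset}. For $x=(U^\beta_{k',l'})^*$ both sides equal $\rho_{\alpha,l}/\dim_q(\alpha)$ if $(\beta,k',l')=(\alpha,k,l)$, and both vanish otherwise. These elements span a $\sigma$-weakly dense subspace of $\LL^\infty(\GG)$, and $h$ is normal.}

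\medskip

The theorem rests on the next statement, in which no countability is assumed.

\begin{proposition}\label{prop}
Let $\GG$ be a compact quantum group which is not of Kac type. There is $\delta>0$ such that $h(u)=0$ whenever $u\in\LL^\infty(\GG)$ is a unitary with $\Ad(u)=\tau_t$ for some $0<t<\delta$.
\end{proposition}

Let us first see how it implies the theorem.

\begin{proof}[Proof of Theorem A]
Suppose that $\GG$ is not of Kac type and take $\delta$ from Proposition \ref{prop}. For each $t\in T^\tau_{\Inn}(\GG)$ pick any unitary $u_t\in\LL^\infty(\GG)$ implementing $\tau_t$. If $s,t\in T^\tau_{\Inn}(\GG)$ and $0<t-s<\delta$, then $u_s^*u_t$ implements $\tau_{t-s}$, so $h(u_s^*u_t)=0$. Hence for every $m\in\ZZ$, the $u_t$ with $t\in T^\tau_{\Inn}(\GG)\cap[m\delta,(m+1)\delta)$ form an orthonormal family in $\LL^2(\GG)$. As this space is separable, each of these families is countable, and so is $T^\tau_{\Inn}(\GG)$.
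\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $\alpha\in\Irr(\GG)$ with $\rho_\alpha\neq\I$, drop it from the notation and put
\[
\delta=\frac{\pi}{\max_k|\log\rho_k|}.
\]
Let $\Ad(u)=\tau_t$ with $0<t<\delta$. By \eqref{eq:tau} we have $uU_{k,l}=\rho_k^{it}\rho_l^{-it}U_{k,l}u$. Using this, and then \eqref{eq:kms} with $x=uU_{k,l}^*$, we get
\[
\rho_k^{-1-it}\,h(uU_{k,l}U_{k,l}^*)
=\rho_k^{-1}\rho_l^{-it}\,h(U_{k,l}uU_{k,l}^*)
=\rho_l^{1-it}\,h(uU_{k,l}^*U_{k,l}).
\]
Sum over $k$ and $l$. Since $U$ is unitary, $\sum_lU_{k,l}U_{k,l}^*=\I$ for each $k$ and $\sum_kU_{k,l}^*U_{k,l}=\I$ for each $l$. The result is therefore $h(u)\sum_k\rho_k^{-1-it}=h(u)\sum_l\rho_l^{1-it}$, that is,
\begin{equation}\label{eq:main}
h(u)\sum_k(\rho_k^{-1}-\rho_k)\rho_k^{-it}=0.
\end{equation}
The imaginary part of the sum in \eqref{eq:main} equals
\[
\sum_k(\rho_k-\rho_k^{-1})\sin(t\log\rho_k).
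\]
Because $t>0$ and $|t\log\rho_k|<\pi$, the two factors of the $k$-th term are both positive if $\rho_k>1$, both negative if $\rho_k<1$, and both zero if $\rho_k=1$. Some $\rho_k$ differs from $1$, so the imaginary part is strictly positive and \eqref{eq:main} gives $h(u)=0$.
\end{proof}

\begin{remark}
Proposition \ref{prop} also recovers \cite[Proposition 2.1]{Krajczok}: an arbitrary compact quantum group is of Kac type if its scaling group is implemented by a strongly continuous unitary group $(u_t)_{t\in\RR}$ in $\LL^\infty(\GG)$. Indeed, $h(u_t)\to1$ as $t\to0$, so $h(u_t)\neq0$ for all small $t$.
\end{remark}

\end{document}
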